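# Complete connections on fiber bundles, by Baire's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of del Hoyo's theorem that every smooth fiber bundle admits a complete Ehresmann connection. Completeness follows from countably many conditions, each open and dense in the space of connections. Checking one condition takes one trivialization and one bump function. The same argument gives a complete metric on the total space for which the projection is a Riemannian submersion.

## 1. Introduction

Manifolds are smooth, Hausdorff, second countable and without boundary. A *connection* on a submersion $p:E\to B$ is a smooth subbundle $H\subset TE$ complementary to $\ker dp$. A path is *horizontal* if it is tangent to $H$. The connection is *complete* if every smooth curve $\gamma:I\to B$ has a horizontal lift, defined on all of $I$, through any given point over any $\gamma(t_0)$.

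We call $p$ a *fiber bundle* if $B$ is covered by open sets $U$ with $p^{-1}(U)\cong U\times F$ over $U$. The manifold $F$ may depend on $U$, and need not be compact or connected.

**Theorem 1** (del Hoyo [1, Theorem 3]). *Every fiber bundle admits a complete connection.*

**Theorem 2** (del Hoyo [1, Theorem 5]). *For a submersion $p:E\to B$, the following are equivalent:*

1. *$p$ is a fiber bundle;*
2. *$p$ admits a complete connection;*
3. *$p$ is a Riemannian submersion for some complete metric on $E$ and some metric on $B$.*

*In that case, any complete metric on $B$ can be prescribed in (3).*

### Previous work

For compact fibers, Theorem 1 goes back to Ehresmann [3]. The general statement appears in Wolf [9], as an exercise in [5], and in [6] with a proof attributed to Halperin. Del Hoyo [1] explained why the arguments in [9] and [6] fail, and gave a correct proof.

The difficulty is that a convex combination of complete connections need not be complete. Del Hoyo takes a locally finite cover of the base and a proper function on the fiber. Over each set of the cover he builds infinitely many "tubes" from level sets of this function. An induction running through all the charts keeps the tubes disjoint. A partition of unity adapted to the tubes then gives a connection that is a product on each of them.

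The later proofs I know follow this scheme. Frejlich [4, Proposition 2 and Theorem 3] extends the theorem to Lie algebroids. He chooses exhaustions of the fibers with disjoint boundaries, first for two charts, then for finitely many, then for countably many. Lau and Mărcuț [7] use del Hoyo's technique for families of Lie groupoids.

### What is new

The contribution of this note is the proof. It never compares two trivializations, so there are no tubes to construct or keep disjoint. It also needs no locally finite cover, no proper function on the fiber, and no partition of unity adapted to tubes. All of this is replaced by the Baire category theorem: *in a nonempty complete metric space, countably many open dense sets have a common point.*

I keep del Hoyo's observation that horizontal slices $K\times\{y\}$ of a trivialization act as barriers to other horizontal paths. For Theorem 2, I also use the observation of del Hoyo and Fernandes [2, Section 2] that submersion metrics should be averaged on the cotangent bundle.

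### Standard facts used

Every submersion has a connection, for instance the orthogonal complement of $\ker dp$ in any metric. Viewing connections as right inverses $p^*TB\to TE$ of $dp$, we can form their convex combinations with smooth coefficients.

The horizontal lifts of $\gamma:I\to B$ are the integral curves of a vector field on $\gamma^*E$. Hence they exist locally and are determined by one point. A lift defined on $[s,T)$, with $T\in I$, extends to $T$ if it stays in a compact set. Since time can be reversed, this gives:

> $(*)$ A connection is complete provided that, for every smooth $\gamma:[0,T]\to B$, every horizontal lift $c:[0,T)\to E$ stays in a compact set as $t\to T$.

## 2. Proof of Theorem 1

Write $E$ as the union of relatively compact open sets $\emptyset=E_0\subset E_1\subset\cdots$. Give the set of all connections the metric
$$
d(H,H')=\inf\{2^{-m}: H=H'\text{ on }\overline{E_m}\}.
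$$
This metric space is complete, because a Cauchy sequence is eventually constant on each $E_m$.

Let $n\in\mathbb N$, and let $K\subset B$ be a compact subset of a trivializing open set $U$. Let $\mathcal G(K,n)$ be the set of connections with the following property:

> *There is $m\ge n$ such that every horizontal path in $p^{-1}(K)$ that starts in $E_n$ stays in $E_m$.*

**Step 1: $\mathcal G(K,n)$ is open.** Let $H$ have the property for some $m$, and let $H'=H$ on $\overline{E_m}$. Suppose an $H'$-horizontal path in $p^{-1}(K)$ starts in $E_n$ and leaves $E_m$. Stop it at its first point outside $E_m$. The stopped path lies in $\overline{E_m}$, so it is $H$-horizontal, a contradiction. Hence $H'\in\mathcal G(K,n)$.

**Step 2: $\mathcal G(K,n)$ is dense.** Let $H$ be any connection and let $r\ge n$. Identify $p^{-1}(U)$ with $U\times F$, and let $H_0$ be the product connection there. Choose a relatively compact open set $L\subset F$ with
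$$
\overline{E_r}\cap p^{-1}(K)\subset K\times L .
$$
The set $A=K\times(F\setminus L)$ is closed in $E$ and lies in the open set $p^{-1}(U)\setminus\overline{E_r}$. Take a smooth $\chi:E\to[0,1]$ supported in this open set and equal to $1$ on $A$. Put
$$
H'=(1-\chi)H+\chi H_0 .
$$
Then $d(H,H')\le 2^{-r}$, and $H'=H_0$ on $A$.

If an $H'$-horizontal path $c$ in $p^{-1}(K)$ passes through a point $(x,y)\in A$, then by uniqueness of lifts it is the path $t\mapsto(p(c(t)),y)$, which lies entirely in $A$. So the paths that start in $E_n$ avoid $A$. They therefore stay in $K\times L$, which is contained in some $E_m$. Hence $H'\in\mathcal G(K,n)$.

**Step 3: conclusion.** Cover $B$ by the interiors of countably many sets $K_i$ as above. By Baire's theorem, some connection $H$ lies in every $\mathcal G(K_i,n)$.

Let $c:[0,T)\to E$ be a horizontal lift of $\gamma:[0,T]\to B$. Choose $i$ and $s<T$ with $\gamma([s,T])\subset K_i$, and then $n$ with $c(s)\in E_n$. Since $H\in\mathcal G(K_i,n)$, the set $c([s,T))$ lies in some $E_m$. By $(*)$, $H$ is complete. $\qquad\blacksquare$

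## 3. Proof of Theorem 2

We use the Hopf–Rinow theorem and the fact that every manifold has a complete Riemannian metric [8]. On a disconnected manifold, completeness is understood componentwise.

### (1) ⇒ (3)

Fix any complete metric $g_B$ on $B$. Let $\mathcal M$ be the set of metrics $g$ on $E$ for which $p$ is a Riemannian submersion onto $(B,g_B)$. This means that $dp_e:(\ker dp_e)^\perp\to T_{p(e)}B$ is an isometry for every $e$. In terms of the dual metrics, the condition reads
$$
g^*(\alpha\circ dp_e,\ \alpha\circ dp_e)=g_B^*(\alpha,\alpha)
\qquad\text{for all } e\in E,\ \alpha\in T^*_{p(e)}B .
$$
It is therefore preserved by convex combinations of dual metrics. In particular, patching the duals of local product metrics shows that $\mathcal M\neq\emptyset$.

We repeat Section 2 with "horizontal path" replaced by "path of length at most $1$". The same formula for $d$ makes $\mathcal M$ a complete metric space. Let $\mathcal G(K,n)$ now be the set of $g\in\mathcal M$ with the following property:

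> *There is $m\ge n$ such that every path in $p^{-1}(K)$ of $g$-length at most $1$ that starts in $E_n$ stays in $E_m$.*

**Openness.** Step 1 applies unchanged: if $g'=g$ on $\overline{E_m}$, the stopped path has the same length for both metrics.

**Density.** Given $g\in\mathcal M$ and $r\ge n$, take $L$ and $\chi$ as in Step 2. Let $g_0=g_B\oplus g_F$ on $U\times F$, where $g_F$ is complete. Define $g'\in\mathcal M$ by
$$
(g')^*=(1-\chi)\,g^*+\chi\, g_0^* .
$$
Then $d(g,g')\le 2^{-r}$. On $K\times F$, the metrics $g'$ and $g_0$ agree outside the compact set $K\times\overline L$. So there is a constant $C$ with $|v|_{g_0}\le C|v|_{g'}$ at all points of $K\times F$.

A path in $p^{-1}(K)$ of $g'$-length at most $1$ that starts in $E_n$ therefore stays in
$$
K\times\{y\in F:\operatorname{dist}_{g_F}(y,\overline L)\le C\}.
$$
This set is compact by Hopf–Rinow, so it lies in some $E_m$. Hence $g'\in\mathcal G(K,n)$.

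**Conclusion.** With $K_i$ as in Step 3, Baire's theorem gives a metric $g$ lying in every $\mathcal G(K_i,n)$. Let $c:[0,T)\to E$ be a unit-speed geodesic with $T<\infty$. The path $p\circ c$ has speed at most $1$ and $g_B$ is complete, so $p(c(t))$ converges as $t\to T$.

Choose $i$ and $s<T$ with $T-s\le1$ and $p(c([s,T)))\subset K_i$, and then $n$ with $c(s)\in E_n$. Then $c([s,T))$ lies in some $E_m$. So $\dot c$ stays in a compact subset of the unit tangent bundle, and the geodesic extends past $T$. Thus $g$ is complete.

### (3) ⇒ (2)

This implication and the next are classical. Take $H=(\ker dp)^\perp$. A horizontal lift $c:[0,T)\to E$ of a smooth curve $\gamma:[0,T]\to B$ has the same speed as $\gamma$, and so has finite length. By Hopf–Rinow it stays in a compact set. By $(*)$, $H$ is complete.

### (2) ⇒ (1)

Given $b\in B$, identify a neighborhood $U$ of $b$ with a Euclidean ball centered at $b=0$, and put $F=p^{-1}(0)$. Send $(x,y)\in U\times F$ to the endpoint of the horizontal lift, starting at $y$, of the segment $t\mapsto tx$, $0\le t\le 1$. This defines a map $U\times F\to p^{-1}(U)$ over $U$. Lifting the reversed segments gives its inverse. Both maps are smooth, because solutions of ordinary differential equations depend smoothly on initial conditions and parameters. $\qquad\blacksquare$
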